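\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\newtheorem*{rem*}{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\supp{\mathrm{supp}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}

\begin{document}
\title[The Fourier spectrum of well approximable sets]{The Fourier spectrum of well approximable sets, beyond the convergence case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hambrook and Yu proved that the $\tau$-well approximable $n\times d$ matrices form a set of Fourier dimension $2d/(1+\tau)$. We compute the whole Fourier spectrum of this set and of its analogues with a general approximation function and shift. We also replace the usual convergence hypothesis by a much weaker condition, whose threshold we show to be sharp. In the homogeneous case the condition holds for every well approximable set of measure zero. It holds for some sets of full measure too, and this gives Khintchine--Groshev sets of full measure which are not Salem.
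\end{abstract}

\maketitle

\section{Introduction}
This paper studies the Fourier transforms of measures on well approximable sets. We begin with the Fourier spectrum, which was introduced by Fraser \cite{Fr}.

\begin{defn*}
Let $\theta\in[0,1]$. The Fourier spectrum at $\theta$ of a Borel probability measure $\mu$ on $\RR^D$ is
\[
\dim_F^\theta\mu=\sup\left\{s\geq0:(1+|\xi|)^{(s-\theta D)/2}\,\widehat\mu(\xi)\in L^{2/\theta}(\RR^D)\right\},
\]
where $2/0=\infty$ and $\sup\emptyset=0$. For $E\subset\RR^D$, put
\[
\dim_F^\theta E=\sup\left\{\min(\dim_F^\theta\mu,D):\mu\in\cP(E)\right\},
\]
where $\cP(E)$ consists of the probability measures whose support is compact and contained in $E$.
\end{defn*}

For a Borel set, the value at $\theta=0$ is the Fourier dimension $\dim_FE$ and the value at $\theta=1$ is the Hausdorff dimension $\Haus E$. The set is called Salem when these two values agree.

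\begin{rem*}
The class $\cP(E)$ is the one used in \cite{HY}. Many authors require only that $\mu(E)=1$; see \cite{EPS} for a comparison. We write $\dim_{F,*}^\theta E$ for the resulting variant, which is at least $\dim_F^\theta E$.
\end{rem*}

From now on $d,n\geq1$ are integers and $D=nd$. Points of $\RR^D$ are $n\times d$ matrices, $|\cdot|$ is the maximum norm, and $\|y\|$ is the distance from $y$ to $\ZZ^n$ in that norm.

\begin{defn*}
Let $\gamma\in\RR^n$, and let $\Psi:\ZZ^d\setminus\{0\}\to[0,1/2]$ be any function for which $\cQ=\{q:\Psi(q)>0\}$ is infinite. Put
\[
A_q=\{x\in\RR^D:\|xq-\gamma\|<\Psi(q)\}.
\]
The well approximable set $E(\Psi,\gamma)$ consists of the points lying in $A_q$ for infinitely many $q$. When $\gamma=0$ and $\Psi(q)=|q|^{-\tau}$ for large $|q|$, it is denoted by $E(\tau,d,n)$.
\end{defn*}

Kaufman \cite{K81} showed that $E(\tau,1,1)$ is Salem. In general, for $\tau>d/n$, the Hausdorff dimension of $E(\tau,d,n)$ is $n(d-1)+\frac{n+d}{1+\tau}$ by \cite{BD}. The Fourier dimension was found in \cite{HY}, using the lower bound of \cite{H19}.

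\begin{thm*}[Hambrook--Yu]
If $\tau>d/n$, then $\dim_FE(\tau,d,n)=2d/(1+\tau)$.
\end{thm*}

Cai and Hambrook \cite{CH} went on to compute $\dim_FE(\Psi,\gamma)$ whenever $\sum_q\Psi(q)^n<\infty$. They asked whether divergence forces full Fourier dimension, and Tan and Zhou \cite{TZ1} gave a counterexample with $n=d=1$. According to \cite{TZ2}, Chen and Xiong \cite{CX} have extended the formula of \cite{CH}, for $n=d=1$ and rational $\gamma$, to all functions for which Catlin's series converges. Weighted, coprime and exact approximation are treated in \cite{He}, \cite{TZ2} and \cite{HLW} respectively. All these formulas concern $\theta=0$ and sets of measure zero.

\begin{ques*}
What is the Fourier spectrum of a well approximable set? How far into the divergence case does the answer remain valid?
\end{ques*}

For the sets of Hambrook and Yu, the spectrum is a straight line.

\begin{thm}\label{power}
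For all $\tau>d/n$ and $\theta\in[0,1]$,
\[
\dim_F^\theta E(\tau,d,n)=(1-\theta)\frac{2d}{1+\tau}+\theta\left(n(d-1)+\frac{n+d}{1+\tau}\right).
\]
\end{thm}

To state the general result, write $R_q=|q|/\Psi(q)$ for $q\in\cQ$, and put
\[
s_\theta(\Psi)=\inf\Big\{s\in\RR:\sum_{q\in\cQ}\left(\Psi(q)^{n\theta}R_q^{\theta D-s}\right)^{1/(2-\theta)}<\infty\Big\}.
\]
Then $s_0$ is the exponent in the formula of Cai and Hambrook, and $s_1$ is the one in Rynne's formula \cite{Ry} for the Hausdorff dimension. Let
\[
U(X,Y)=\bigcup_{X<R_q\leq Y}A_q.
\]
We regard periodic sets as subsets of a torus, whose Haar probability measure is denoted by $\lambda$.

\begin{thm}\label{main}
Suppose that one of the following holds as $X\to\infty$:
\begin{enumerate}
\item[(a)] $\sum_{X<R_q\leq X^2}\Psi(q)^n\to0$;
\item[(b)] $\lambda(U(X,X^2))\to0$, and either $n\geq2$ or $\gamma\in\QQ$.
\end{enumerate}
Then $\dim_F^\theta E(\Psi,\gamma)=s_\theta(\Psi)$ for every $\theta\in[0,1]$.
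\end{thm}

The limit in (b) holds whenever $E(\Psi,\gamma)$ is null. For the starred spectrum we get an answer with no hypothesis on $\Psi$.

\begin{thm}\label{dichotomy}
Suppose that $n\geq2$ or $\gamma\in\QQ$, and let $E=E(\Psi,\gamma)$. Then either $E$ is null and
\[
\dim_F^\theta E=\dim_{F,*}^\theta E=s_\theta(\Psi)\quad\text{for all }\theta\in[0,1],
\]
or $E$ has full measure and $\dim_{F,*}^\theta E=nd$ for all $\theta\in[0,1]$.
\end{thm}

Theorem \ref{main} also applies to sets of full measure.

\begin{cor}\label{full}
Let $\Psi(q)=(|q|^d\log|q|\log\log|q|)^{-1/n}$ for large $|q|$. Then $E(\Psi,0)$ has full Lebesgue measure, but
\[
\dim_FE(\Psi,0)=\frac{2nd}{n+d}.
\]
Hence this set is not Salem when $nd>1$.
\end{cor}

This answers the question of Cai and Hambrook in the negative whenever $nd>1$, with a monotonic function. It also shows that the implication from full measure to full Fourier dimension, stated in \cite[Section 2]{CH}, has to be read with the starred definition.

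The limit $0$ in Theorem \ref{main} cannot be replaced by any positive upper bound.

\begin{thm}\label{sharp}
For all $d,n,\gamma$ and $\epsilon>0$, there is a function $\Psi$ such that
\[
\sum_{X<R_q\leq X^2}\Psi(q)^n\leq\epsilon\ \text{ for all large }X,\qquad\dim_FE(\Psi,\gamma)>s_0(\Psi).
\]
\end{thm}

The bound of \cite{HY} for badly approximable vectors extends as well. It is the case $d=1$, $\theta=0$ of the next statement.

\begin{thm}\label{bad}
Let $Bad(d,n)=\{x\in\RR^D:\inf_{q\neq0}|q|^{d/n}\|xq\|>0\}$. Then
\[
\dim_F^\theta Bad(d,n)\leq(1-\theta)\frac{2nd}{n+d}+\theta nd.
\]
\end{thm}

Our lower bounds use Kaufman's infinite products, in the form developed in \cite{H19,CH}. The upper bounds in \cite{HY,CH} use the Borel--Cantelli lemma to show that a measure with too much decay gives the set mass zero. That conclusion is false in Corollary \ref{full}. Instead we find one point of the support outside the set. The induction which does this is modelled on the Lov\'asz local lemma, as applied by Peres and Schlag \cite{PS}.

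\begin{rem}
Two cases remain open. If $n=1$ and $\gamma$ is irrational, we need (a), and we do not know whether nullity alone suffices; compare the conjecture of Chen and Xiong recorded in \cite{TZ2}. We also have no general formula for the unstarred spectrum when $\lambda(U(X,X^2))\not\to0$.
\end{rem}

\section{Notations and Preliminaries}
We write $e(u)=e^{2\pi iu}$, and $\varphi$ is Euler's function. Periodic means $\ZZ^D$-periodic. Implied constants may depend on $d,n,\gamma,\Psi$, on the exponents involved and on fixed bump functions.

Let $1\leq p\leq\infty$, let $p'$ be the conjugate exponent, and let $\alpha\in\RR$. For a periodic function or finite measure $G$, and a finite signed measure $\mu$ on $\RR^D$, put
\[
\|G\|_{p,\alpha}=\big\|(1+|k|)^\alpha\widehat G(k)\big\|_{\ell^p(\ZZ^D)},\qquad[\mu]_{p,\alpha}=\big\|(1+|\xi|)^\alpha\widehat\mu(\xi)\big\|_{L^p(\RR^D)}.
\]
The next lemma is standard. Related discrete descriptions of the spectrum appear in \cite{CFO}.

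\begin{lma}\label{transfer}
Let $f\in C_c^\infty(\RR^D)$, let $G,H$ be smooth and periodic, and let $\mu$ be a finite measure. Then
\begin{enumerate}
\item[(i)] $[fG]_{p,\alpha}+|\int fG\,dx|\ll_f\|G\|_{p,\alpha}$;
\item[(ii)] $\|f\mu\|_{p,\alpha}\ll_f[\mu]_{p,\alpha}$;
\item[(iii)] $|\int GH\,d\mu|\leq\|\mu\|_{p,\alpha}\|G\|_{p',-\alpha}\|H\|_{1,|\alpha|}$.
\end{enumerate}
\end{lma}

\begin{proof}
We have
\[
\widehat{fG}(\xi)=\sum_k\widehat G(k)\widehat f(\xi-k),\qquad\widehat{f\mu}(k)=\int\widehat f(k-\xi)\widehat\mu(\xi)\,d\xi,
\]
and $(1+|\xi|)^{\pm\alpha}\leq(1+|k|)^{\pm\alpha}(1+|\xi-k|)^{|\alpha|}$. Since $\widehat f$ decays rapidly, Schur's test gives the norm bounds in (i) and (ii). Taking $\xi=0$ bounds the integral in (i). For (iii), expand $GH$ in its Fourier series and apply the inequalities of H\"older and Young.
\end{proof}

Whenever $\theta$ is given, we take $p=2/\theta$, so that $p'=2/(2-\theta)$. Put
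\[
c_q(\alpha)=\Psi(q)^{n/p}R_q^{-\alpha},\qquad\alpha_0=\frac{s_\theta(\Psi)-\theta D}{2}.
\]
The definition of $s_\theta$ then becomes
\begin{equation}\label{alpha0}
\alpha_0=\inf\Big\{\alpha:\sum_{q\in\cQ}c_q(\alpha)^{p'}<\infty\Big\}.
\end{equation}
Since $\Psi(q)R_q\geq1$, we have $\alpha_0\geq-n/p$, and so $s_\theta\geq0$.

For $t\in\ZZ^n$, the character $x\mapsto e(t\cdot xq)$ has frequency $tq^T$, and $|tq^T|=|t||q|$. For non-zero $k\in\ZZ^D$,
\begin{equation}\label{divisor}
\#\{(t,q):tq^T=k\}\ll_\epsilon|k|^\epsilon.
\end{equation}
Indeed, if $k_{ij}\neq0$, then $t_i$ divides $k_{ij}$, and $t_i$ determines both $q$ and $t$.

For $\cB\subset\cQ$ and a primitive vector $v\in\ZZ^d$, let
\[
W_v(\cB)=\bigcup_{h\geq1,\ hv\in\cB}\{y\in\TT^n:\|hy-\gamma\|<\Psi(hv)\}.
\]
Then $\bigcup_{q\in\cB}A_q$ is the union of the events $\{xv\in W_v(\cB)\}$. Split the primitive vectors into two \emph{halves} by the sign of the first non-zero coordinate. Within each half these events are pairwise independent, because $x\mapsto(xv,xv')$ is a surjective homomorphism $\TT^D\to\TT^{2n}$ when $v,v'$ are not parallel.

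We use the following known divergence theorems.

\begin{thm}\label{known}
Let $\psi:\NN\to[0,\infty)$.
\begin{enumerate}
\item[(i)] Let $n\geq2$, $\gamma\in\RR^n$ and $\sum\psi(m)^n=\infty$. Then almost every $y\in\RR^n$ satisfies $\|my-\gamma\|<\psi(m)$ for infinitely many $m$.
\item[(ii)] Let $\sum\psi(m)\varphi(m)/m=\infty$. Then almost every $y\in\RR$ satisfies $|y-a/m|<\psi(m)/m$ for infinitely many reduced fractions $a/m$.
\end{enumerate}
\end{thm}

Part (i) is due to Gallagher \cite{Ga} for $\gamma=0$, to Yu \cite{Yu} for $n\geq3$ (see also \cite{AR}), and to Allen, Hauke-Treuer and Ram\'irez \cite{AHR} for $n=2$. Part (ii) is due to Koukoulopoulos and Maynard \cite{KM}. These results enter only in Theorem \ref{main}(b) and Theorem \ref{dichotomy}. The preprint \cite{AHR} is needed there only when $n=2$ and $\gamma\neq0$.

The next theorem takes the place of the lattice counting estimates of \cite{HY}. Its proof is in the last section. A trigonometric polynomial has degree at most $Y$ if all its frequencies satisfy $|k|\leq Y$.

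\begin{thm}\label{majorant}
For each finite $\cB\subset\cQ$ there is a trigonometric polynomial $g_\cB\geq0$, of degree at most $\max_{q\in\cB}R_q$, such that $g_\cB\geq1$ on $\bigcup_{q\in\cB}A_q$ and the following hold uniformly in $\cB$.
\begin{enumerate}
\item[(i)] $\sum_{q\in\cB}\Psi(q)^n|q|^{-\epsilon}\ll_\epsilon\widehat{g_\cB}(0)\ll\sum_{q\in\cB}\Psi(q)^n$ for every $\epsilon>0$.
\item[(ii)] Suppose that $n\geq2$ or $\gamma\in\QQ$. For every $\eta>0$ there is $\kappa>0$ such that $\lambda(\bigcup_{q\in\cB}A_q)\leq\kappa$ implies $\widehat{g_\cB}(0)\leq\eta$.
\item[(iii)] Let $\theta\in[0,1]$ and $\alpha_0<\alpha<n/p'$. There is $\delta>0$ such that, if $R_q>X\geq2$ for all $q\in\cB$, then
\[
\|g_\cB-\widehat{g_\cB}(0)\|_{p',-\alpha}\ll X^{-\delta}.
\]
\end{enumerate}
\end{thm}

Finally, for powers of two $1\leq Q\leq R$, put
\[
\cC(Q,R)=\{q\in\cQ:Q\leq|q|<2Q,\ R\leq R_q<2R\}.
\]
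These classes partition $\cQ$, and $\Psi(q)\asymp Q/R$ on $\cC(Q,R)$.

\section{Well approximable matrices}
Here we prove Theorem \ref{main} and draw its consequences. Part 1 of the proof is a lower bound valid for all $\Psi$ and $\gamma$. Part 2 is the upper bound. We prepare Part 1 with two lemmas, in which $1\leq p\leq\infty$ is arbitrary.

\begin{lma}\label{product}
Suppose that for all $X,\epsilon>0$ there is a smooth periodic $F\geq0$ with $\supp(F)\subset U(X,\infty)$ and $\|F-1\|_{p,\alpha}<\epsilon$. Then $[\mu]_{p,\alpha}<\infty$ for some $\mu\in\cP(E(\Psi,\gamma))$.
\end{lma}

\begin{proof}
Take a non-negative $f_0\in C_c^\infty(\RR^D)$ of integral $1$. By Lemma \ref{transfer}(i), we can successively choose $F_j\geq0$ supported in $U(j,\infty)$ so that $f_j=f_{j-1}F_j$ satisfies
\[
[f_j-f_{j-1}]_{p,\alpha}+\Big|\int(f_j-f_{j-1})\,dx\Big|\leq4^{-j}.
\]
A subsequence of the measures $f_j\,dx$ converges weakly to a measure $\mu$ of mass at least $2/3$. Its support is compact and lies in $\bigcap_j\supp(F_j)\subset E(\Psi,\gamma)$. Along this subsequence $\widehat{f_j}\to\widehat\mu$ pointwise, so $[\mu]_{p,\alpha}\leq\sup_j[f_j]_{p,\alpha}<\infty$. It remains to normalise $\mu$.
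\end{proof}

Fix a non-negative $\phi\in C_c^\infty((-1,1)^n)$ of integral $1$. For $q\in\cQ$ let
\begin{equation}\label{bump}
\phi_q(x)=\frac1{\Psi(q)^n}\sum_{r\in\ZZ^n}\phi\Big(\frac{xq-\gamma-r}{\Psi(q)}\Big)=\sum_{t\in\ZZ^n}\widehat\phi(\Psi(q)t)\,e(t\cdot(xq-\gamma)).
\end{equation}
This function has mean $1$, and its support lies in $A_q$.

\begin{lma}\label{average}
Let $\alpha>-n/p$ and $\beta<\alpha$. Let $w_q\geq0$ be finitely many weights with sum $1$. Then
\[
\Big\|\sum_qw_q\phi_q-1\Big\|_{p,\beta}\ll\Big\|\big(w_q\Psi(q)^{-n/p}R_q^\alpha\big)_q\Big\|_{\ell^p}.
\]
\end{lma}

\begin{proof}
Since $\alpha>-n/p$ and $\widehat\phi$ decays rapidly, \eqref{bump} gives
\[
\|\phi_q-1\|_{p,\alpha}\ll|q|^\alpha\Big\|\big(|t|^\alpha\widehat\phi(\Psi(q)t)\big)_{t\neq0}\Big\|_{\ell^p}\ll\Psi(q)^{-n/p}R_q^\alpha.
\]
By \eqref{divisor}, for every $k\neq0$,
\[
\Big|\sum_qw_q\widehat{\phi_q}(k)\Big|\ll|k|^{\alpha-\beta}\Big\|\big(w_q\widehat{\phi_q}(k)\big)_q\Big\|_{\ell^p}.
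\]
Multiply by $(1+|k|)^\beta$ and take the $\ell^p$ norm over $k\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 1]
We show that $\dim_F^\theta E(\Psi,\gamma)\geq\min(s_\theta,D)$. It is enough to verify the hypothesis of Lemma \ref{product} for every exponent $\beta<\alpha_0$.

If $\alpha_0=-n/p$, then $\beta<-n/p\leq0$. In this case \eqref{bump} gives $\|\phi_q-1\|_{p,\beta}\ll|q|^\beta$, and we take $F=\phi_q$ with $|q|$ large.

Otherwise choose $\alpha$ with $\max(\beta,-n/p)<\alpha<\alpha_0$. By \eqref{alpha0}, for any $X$ there are finite sets $\cB\subset\{q\in\cQ:R_q>X\}$ for which $S=\sum_{q\in\cB}c_q(\alpha)^{p'}$ is arbitrarily large. Put $w_q=c_q(\alpha)^{p'}/S$ and $F=\sum_{q\in\cB}w_q\phi_q$. Lemma \ref{average} gives
\[
\|F-1\|_{p,\beta}\ll S^{-1}\Big\|\big(c_q(\alpha)^{p'-1}\big)_{q\in\cB}\Big\|_{\ell^p}=S^{-1/p'},
\]
which tends to $0$ as $S\to\infty$.
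\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2]
For fixed $L\geq2$, the interval $(X,X^L]$ is covered by boundedly many intervals $(Y,Y^2]$ with $Y\geq X$. So either hypothesis, together with Theorem \ref{majorant}(i) or (ii), gives
\begin{equation}\label{thin}
\max\big\{\widehat{g_\cB}(0):\cB\subset\{q\in\cQ:X<R_q\leq X^L\}\big\}\to0\qquad(X\to\infty).
\end{equation}

We first bound the exponents. Applying \eqref{thin} and Theorem \ref{majorant}(i) to $\cB=\cC(Q,R)$, we get $\#\cC(Q,R)\ll R^\epsilon(R/Q)^n$. Hence $\sum_q\Psi(q)^nR_q^{-2\epsilon}<\infty$ for every $\epsilon>0$, which means that $s_1\leq D$. Since also $\#\cC(Q,R)\ll Q^d$, we have
\[
\#\cC(Q,R)\ll R^{nd/(n+d)+\epsilon}.
\]
Thus $\sum_qR_q^{-u}<\infty$ for $u>nd/(n+d)$. It follows that $s_0\leq2nd/(n+d)\leq D$ and that
\[
\alpha_0p'\leq\frac{nd}{n+d}<n.
\]
The summand defining $s_\theta$ is the geometric mean of those defining $s_0$ and $s_1$, with weights $(2-2\theta)/(2-\theta)$ and $\theta/(2-\theta)$. By H\"older's inequality $s_\theta\leq D$, so Part 1 gives $\dim_F^\theta E(\Psi,\gamma)\geq s_\theta$.

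Now let $\mu$ be a compactly supported probability measure with $\dim_F^\theta\mu>s_\theta$. We must show that $\supp(\mu)\not\subset E(\Psi,\gamma)$. By Lemma \ref{transfer}(ii), with $f=1$ on $\supp(\mu)$, there is $\alpha\in(\alpha_0,n/p')$ with $\|\mu\|_{p,\alpha}<\infty$. Take $\delta$ from Theorem \ref{majorant}(iii), fix an integer $K>D+|\alpha|$, and put
\[
L=\max\{2,\,2K(D+2)/\delta\},\qquad X_j=X_0^{L^j}\quad(j\geq0).
\]
Let $g_j$ be the polynomial attached to $\{q:X_j<R_q\leq X_{j+1}\}$. By \eqref{thin}, if $X_0\geq2$ is large then $\widehat{g_j}(0)\leq1/16$ for all $j$.

Fix a smooth $\chi:\RR\to[0,1]$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. Then $1-\chi(u)\leq2u$ for $u\geq0$. Put
\[
H_{-1}=H_0=1,\qquad H_j=\prod_{0\leq i<j}\chi(g_i),\qquad m_j=\int H_j\,d\mu.
\]
The function $H_j$ vanishes on $U(X_0,X_j)$. We will show that every $m_j$ is positive.

Since $g_i\geq0$, all its Fourier coefficients have modulus at most $\widehat{g_i}(0)\leq1$. For $i\leq j-2$ its degree is at most $X_{j-1}$. So the derivatives of $\chi(g_i)$ of order $r$, where $1\leq r\leq K$, are $O(X_{j-1}^{(D+1)r})$. For $j\geq2$, the product rule and the bound $0\leq\chi\leq1$ give
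\[
\|H_{j-1}\|_{1,|\alpha|}\ll\|H_{j-1}\|_{C^K}\ll j^KX_{j-1}^{K(D+1)}\leq X_{j-1}^{K(D+2)}\leq X_j^{\delta/2}.
\]
The resulting bound is trivially true for $j=0,1$, and the constants do not depend on $j$ or $X_0$. Using $H_j\leq H_{j-1}$, then Lemma \ref{transfer}(iii) and Theorem \ref{majorant}(iii), we find
\[
m_j-m_{j+1}=\int H_j\,(1-\chi(g_j))\,d\mu\leq2\int H_{j-1}g_j\,d\mu\leq\frac{m_{j-1}}8+CX_j^{-\delta/2}.
\]
Here $C$ is independent of $j$ and $X_0$. Enlarge $X_0$ so that $CX_j^{-\delta/2}\leq2^{-j-2}$ for all $j\geq0$.

We claim that $m_j\geq m_{j-1}/2$ for all $j\geq0$. This is clear for $j=0$. If it holds up to $j$, then $m_j\geq2^{-j}$, and therefore
\[
m_j-m_{j+1}\leq\frac{m_j}4+\frac{m_j}4.
\]
This proves the claim, so $m_j>0$ for all $j$.

The compact sets $\supp(\mu)\setminus U(X_0,X_j)$ are thus non-empty, and they decrease with $j$. A point of their intersection can lie in $A_q$ only if $R_q\leq X_0$. There are finitely many such $q$, so this point is not in $E(\Psi,\gamma)$.
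\end{proof}

\begin{proof}[Proof of Theorem \ref{power} and Corollary \ref{full}]
If $\Psi(q)=|q|^{-\tau+o(1)}$ with $\tau>0$, then the definition of $s_\theta$ gives
\[
s_\theta(\Psi)=\theta nd+\frac{d(2-\theta)-n\theta\tau}{1+\tau}.
\]
For $\tau>d/n$ hypothesis (a) holds, and Theorem \ref{power} follows.

In Corollary \ref{full} we have $\tau=d/n$. The range $X<R_q\leq X^2$ is contained in a range $Q<|q|\leq Q^3$ with $Q\to\infty$, and the sum of $\Psi(q)^n$ over the latter is $O(1/\log\log Q)$. So (a) holds again. On the other hand $\sum_q\Psi(q)^n=\infty$, and the Khintchine--Groshev theorem gives full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
We first check that $\lambda(E)\in\{0,1\}$. For primitive $v$, let $E_v$ be the set of $y\in\TT^n$ with $\|hy-\gamma\|<\Psi(hv)$ for infinitely many $h\geq1$. If $n\geq2$, then $\lambda(E_v)\in\{0,1\}$ by Theorem \ref{known}(i) and the Borel--Cantelli lemma.

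If $n=1$ and $b\gamma\in\ZZ$ with $b\in\NN$, we follow Cassels \cite{Ca}. By his lemma, multiplying $\Psi$ by a positive constant changes $E_v$ only by a null set. The union of the resulting sets over all constants is mapped into itself by the ergodic map $y\mapsto(b+1)y$. So again $\lambda(E_v)\in\{0,1\}$.

If some $E_v$ has full measure, then so does $E$. Otherwise $E$ agrees, up to a null set, with the event that $xv\in W_v(\cQ)$ for infinitely many $v$. This has measure $0$ or $1$, by the Borel--Cantelli lemma for pairwise independent events applied to each half.

If $E$ has full measure, a smooth compactly supported density shows that $\dim_{F,*}^\theta E=nd$.

Suppose that $E$ is null. Then $\lambda(U(X,\infty))\to0$, so Theorem \ref{main}(b) applies, and $\alpha_0<n/p'$ as in its proof. Let $\mu$ be any probability measure with $\dim_F^\theta\mu>s_\theta$. Put $\nu=f\mu$, where $f\in C_c^\infty(\RR^D)$ and $0\leq f\leq1$. Then $\|\nu\|_{p,\alpha}<\infty$ for some $\alpha\in(\alpha_0,n/p')$. Given $\eta>0$, Theorem \ref{majorant} and Lemma \ref{transfer}(iii) show that
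\[
\nu(U(X,Y))\leq\eta+O(X^{-\delta})
\]
for large $X$, uniformly in $Y$. Let $Y\to\infty$, then $X\to\infty$, then $\eta\to0$. We get $\nu(E)=0$ for every such $f$, and hence $\mu(E)=0$. Therefore $\dim_{F,*}^\theta E\leq s_\theta$.
\end{proof}

\section{Sharpness of the hypothesis}
In this section we prove Theorem \ref{sharp}. It is a familiar fact that finitely many small, pairwise independent events can cover a probability space. We imitate this by building a density whose non-constant terms each involve three different denominators.

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume $\epsilon<1$. Put $N_j=2^{3^j}$ for $j\geq j_0$, where $j_0$ is large. We choose sets $\cG_j$ of $N_j$ integers from $[N_j^{24},2N_j^{24}]$, one element at a time and in increasing order of $j$. A new element $h\in\cG_j$ must avoid all relations
\begin{equation}\label{relation}
ah=a_1h_1+\dots+a_5h_5,\qquad a\neq0,\quad|a|,|a_i|\leq2N_j^3,
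\end{equation}
with integer coefficients and previously chosen $h_i$. Only $O(N_j^{23})$ values are excluded, so the choice is possible.

Identify $h$ with $(h,0,\dots,0)\in\ZZ^d$. Put $\Psi(h)=(\epsilon/N_j)^{1/n}$ for $h\in\cG_j$, and $\Psi=0$ elsewhere. Since $j_0$ is large, $N_j^{-2}\leq\Psi(h)\leq1/2$. With $\omega=24+1/n$, we have $R_h\asymp N_j^\omega$ on $\cG_j$, and so $s_0(\Psi)=2/\omega$. For large $X$, the range $X<R_h\leq X^2$ meets at most one $\cG_j$. This gives the required bound on the sum.

Let $b=1/40$, and fix an integer $m$ with $\sup\phi\leq bm\epsilon$. Take $J$ large and write $N=N_J$. For $h\in\cG_j$ with $J\leq j<J+m$, put
\[
w_h=\frac1{mN_j},\qquad y_h=w_h\phi_h(x).
\]
Then $\sum_hw_h=1$ and $0\leq w_h,y_h\leq b$. Let $\sigma_r$ be the elementary symmetric polynomial of degree $r$, and define
\[
F=1+\frac{\sigma_3(y-w)}{\sigma_3(w)}.
\]
We have $\sigma_3(w)\to1/6$ as $J\to\infty$. Also $F=0$ wherever $y=0$, so $\supp(F)\subset\bigcup_hA_h$.

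We next show that $F\geq0$. Let $S=\sum_hy_h$, and let $z=uy-w$ for $0\leq u\leq1$. Then
\[
\sigma_3(w)F=\sigma_3(y-w)-\sigma_3(-w)=\sum_hy_h\int_0^1\sigma_2\big((z_{h'})_{h'\neq h}\big)\,du.
\]
Since $|z_{h'}|\leq\min(b,uy_{h'}+w_{h'})$, we have
\begin{align*}
2\sigma_2\big((z_{h'})_{h'\neq h}\big)&=(uS-1-z_h)^2-\sum_{h'\neq h}z_{h'}^2\\
&\geq\tfrac12(uS-1)^2-b^2-b(uS+1).
\end{align*}
The integral of the last expression over $[0,1]$ is $S^2/6-(1+b)S/2+1/2-b-b^2$. For $b=1/40$ this quadratic has negative discriminant, so it is positive. Hence $F\geq0$.

It remains to estimate $F-1$. Expand $\sigma_3(y-w)$ by \eqref{bump}. The terms are indexed by $h_1<h_2<h_3$ and non-zero $t_1,t_2,t_3\in\ZZ^n$. The coefficient of a term has modulus $\prod_iw_{h_i}|\widehat\phi(\Psi(h_i)t_i)|$. Its frequency $k$ has first column $\sum_ih_it_i$, and all other columns zero.

Call a term short if $|t_i|\leq N/\Psi(h_i)$ for $i=1,2,3$. All the numbers $h$ and $1/\Psi(h)$ are at most $N^{O_m(1)}$, and $\widehat\phi$ decays rapidly. So the terms which are not short contribute $O(N^{-1})$ to the norm $\|\cdot\|_{1,1}$.

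Distinct short terms have distinct frequencies. Otherwise subtraction gives $\sum_ha_hh=0$ with vectors $a_h\in\ZZ^n$, of which between one and six are non-zero, and with $|a_h|\leq2N_j^3$ for $h\in\cG_j$. Take the last chosen $h$ with $a_h\neq0$, and a coordinate in which $a_h$ is non-zero. This contradicts the exclusion of \eqref{relation}.

A short term with $h_3\in\cG_j$ has coefficient $O(N^{-2}N_j^{-1})$ and frequency $O(NN_j^\omega)$. Put $\alpha=(1+3^{-m})/\omega<1/2$. Since $N_j\leq N^{3^{m-1}}$, we obtain
\[
\|F-1\|_{\infty,\alpha}\ll N^{-1}+\max_{J\leq j<J+m}N^{\alpha-2}N_j^{3^{-m}}\ll N^{-2/3}.
\]
Letting $J\to\infty$, Lemma \ref{product} gives $\dim_FE(\Psi,\gamma)\geq2\alpha>s_0(\Psi)$.
\end{proof}

\section{Badly approximable matrices}
As in \cite{HY}, we show that a measure with too much decay must charge small neighbourhoods of the resonant sets, and then use Baire's theorem.

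\begin{proof}[Proof of Theorem \ref{bad}]
Let $\mu$ be a compactly supported probability measure whose spectrum at $\theta$ exceeds the stated bound. We can choose
\[
(1-\theta)\frac{nd}{n+d}<\alpha'<\alpha<\frac n{p'}\qquad\text{with }[\mu]_{p,\alpha}<\infty.
\]
Take $\gamma=0$ and $\Psi(q)=\min(|q|^{-\tau},1/2)$. Let $F_Q$ be the average of $\phi_q$ over $Q\leq|q|<2Q$. Lemma \ref{average}, applied with the exponents $p',-\alpha',-\alpha$, gives
\[
\|F_Q-1\|_{p',-\alpha}\ll Q^{-d+(d+n\tau)/p'-(1+\tau)\alpha'}.
\]
At $\tau=d/n$ the exponent equals $d(1-\theta)-\alpha'(n+d)/n<0$. Fix $\tau>d/n$ for which it is still negative.

By Lemma \ref{transfer}(ii) and (iii), $\int fF_Q\,d\mu\to\int f\,d\mu$ for every $f\in C_c^\infty(\RR^D)$. So each open set $U(X,\infty)$ meets $\supp(\mu)$ in a dense subset. By Baire's theorem, $\supp(\mu)$ contains a point of $E(\tau,d,n)$. Such a point is not badly approximable.
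\end{proof}

\section{Proof of Theorem \ref{majorant}}
We first turn Theorem \ref{known} into a statement about finite unions. Let $\psi:\NN\to[0,\infty)$ be finitely supported. If $n\geq2$, put
\[
V(\psi)=\bigcup_m\{y\in\TT^n:\|my-\gamma\|<\psi(m)\},\qquad M(\psi)=\sum_m\psi(m)^n.
\]
If $n=1$, put
\[
V(\psi)=\bigcup_{\gcd(a,m)=1}\Big\{y\in\TT:\Big\|y-\frac am\Big\|<\frac{\psi(m)}m\Big\},\qquad M(\psi)=\sum_m\frac{\psi(m)\varphi(m)}m.
\]

\begin{lma}\label{finite}
For every $\eta>0$ there is $\kappa>0$ such that every finite list $\psi_1,\dots,\psi_J$ with $\sum_i\lambda(V(\psi_i))\leq\kappa$ satisfies $\sum_iM(\psi_i)\leq\eta$.
\end{lma}

\begin{proof}
Suppose that this fails for some $\eta$. Concatenating counterexamples for $\kappa=2^{-1},2^{-2},\dots$, we get a sequence $(\psi_i)$ with
\[
\sum_i\lambda(V(\psi_i))<\infty,\qquad\sum_iM(\psi_i)=\infty.
\]
Choose primes $\ell_i$ growing so fast that the sets $\ell_i\,\supp(\psi_i)$ are disjoint. Put $\psi(\ell_im)=\psi_i(m)$ for $m\in\supp(\psi_i)$, and $\psi=0$ elsewhere. The relevant series in Theorem \ref{known} diverges; for $n=1$ this uses $\varphi(\ell_im)\geq\ell_i\varphi(m)/2$. Hence almost every $y$ satisfies $\ell_iy\in V(\psi_i)$ for infinitely many $i$. Multiplication by $\ell_i$ preserves $\lambda$, so this contradicts the Borel--Cantelli lemma.
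\end{proof}

Fix a Schwartz function $\Phi\geq0$ on $\RR^n$ with $\Phi\geq1$ on $[-1,1]^n$ and $\supp(\widehat\Phi)\subset[-1,1]^n$. We set $g_\cB=\sum_{q\in\cB}g_q$, with $g_q$ defined as follows.

\medskip\noindent\emph{Case A: $n\geq2$, or $n=1$ and $\gamma\notin\QQ$.} Put
\[
g_q(x)=\sum_{r\in\ZZ^n}\Phi\Big(\frac{xq-\gamma-r}{\Psi(q)}\Big)=\Psi(q)^n\sum_{t\in\ZZ^n}\widehat\Phi(\Psi(q)t)\,e(t\cdot(xq-\gamma)).
\]
This has degree at most $R_q$ and is at least $1$ on $A_q$. Property (i) is immediate.

\medskip\noindent\emph{Case B: $n=1$ and $\gamma\in\QQ$.} Here we pass to reduced fractions so that each is counted only once. Ramanujan sums are used in a similar way in \cite{TZ2}.

Let $b$ be the denominator of $\gamma$ in lowest terms. Write each $q\in\cB$ as $hv$, with $h\geq1$ and $v$ primitive, and put $\rho_q=\Psi(q)/h=|v|/R_q$. Call $m\in\NN$ \emph{admissible} for $q$ if $m/\gcd(m,h)=b$. For a reduced fraction $a/m$, this says that $ha/m$ has denominator exactly $b$. Every admissible $m$ divides $bh$, and $bh$ itself is admissible. So is the reduced denominator of $(r+\gamma)/h$ for each $r\in\ZZ$.

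Consider a pair $(v,m)$ such that $m$ is admissible for some $q\in\cB\cap\NN v$. Assign it to one such $q$ with $\rho_q$ maximal. Let $\cM_q$ be the set of $m$ assigned to $q$, and put
\begin{align*}
g_q(x)&=\sum_{m\in\cM_q}\ \sum_{a\in\ZZ,\ \gcd(a,m)=1}\Phi\Big(\frac{xv-a/m}{\rho_q}\Big)\\
&=\rho_q\sum_{m\in\cM_q}\sum_{t\in\ZZ}C_m(t)\,\widehat\Phi(\rho_qt)\,e(t\,xv).
\end{align*}
Here $C_m$ is the Ramanujan sum, which satisfies $C_m(0)=\varphi(m)$ and $|C_m(t)|\leq\gcd(m,t)$. The degree of $g_q$ is at most $|v|/\rho_q=R_q$.

If $x\in A_q$, then $xv$ is within $\rho_q$ of a reduced fraction whose denominator is admissible for $q$. By maximality in the assignment, $g_\cB(x)\geq1$.

The upper bound in (i) follows from $\sum_{m\mid bh}\varphi(m)=bh$. For the lower bound, note that the pairs $(v,bh)$ arising from different $q\in\cB$ are distinct. Each contributes at least $\widehat\Phi(0)\varphi(bh)\rho_q\gg\Psi(q)|q|^{-\epsilon}$ to $\widehat{g_\cB}(0)$.

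\begin{proof}[Proof of (ii)]
Suppose that $\lambda(\bigcup_{q\in\cB}A_q)\leq\kappa\leq1/2$, and write $W_v=W_v(\cB)$. Let $S$ be the sum of $\lambda(W_v)$ over one half of the primitive vectors. Pairwise independence and the Cauchy--Schwarz inequality give $\kappa\geq S/(1+S)$. Hence $\sum_v\lambda(W_v)\leq4\kappa$. If $n\geq2$, Lemma \ref{finite} applies directly to the sets $W_v$ and proves (ii).

In Case B, put $\psi_v(m)=m\rho_q$ if $(v,m)$ is assigned to $q$, and $\psi_v(m)=0$ if it is not assigned. Then
\[
\widehat{g_\cB}(0)=\widehat\Phi(0)\sum_vM(\psi_v).
\]
Let $W_v'$ be obtained from $W_v$ by dilating each of its defining arcs by the factor $b$ about its centre. The Vitali covering lemma gives $\lambda(W_v')\leq3b\lambda(W_v)$.

Let $y\in V(\psi_v)$. Then $\|y-a/m\|<\rho_q$ for some $q=hv\in\cB$ and some reduced $a/m$ with $m$ admissible for $q$. Since $ha/m$ has denominator exactly $b$, there is an integer $1\leq c\leq b$ with $cha/m\equiv\gamma\pmod1$. Thus $\|hcy-\gamma\|<b\Psi(q)$, that is, $cy\in W_v'$. Summing over the possible $c$, we get
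\[
\sum_v\lambda(V(\psi_v))\leq3b^2\sum_v\lambda(W_v)\leq12b^2\kappa.
\]
Lemma \ref{finite} now proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\cC=\cB\cap\cC(Q,R)$ and $G=\sum_{q\in\cC}g_q$. The degree of $G$ is at most $2R$. We claim that, for all $\epsilon>0$ and $Y\geq1$,
\begin{equation}\label{two}
\max_{k\neq0}|\widehat G(k)|\ll R^\epsilon\Big(\frac QR\Big)^n,\qquad\sum_{0<|k|\leq Y}|\widehat G(k)|\ll R^\epsilon\,\#\cC\,\Big(\frac YR\Big)^n.
\end{equation}

In Case A, the first bound follows from \eqref{divisor}. The second holds because there are $O((Y/|q|)^n)$ non-zero $t$ with $|t||q|\leq Y$.

In Case B we have $\#\cM_q\ll R^{\epsilon/2}$. So, for $q=hv\in\cC$ and $t\neq0$,
\[
|\widehat{g_q}(tv)|\ll R^{\epsilon/2}\frac{|v|}R\gcd(h,t).
\]
For a non-zero integer $u$ and any $T>0$, we have
\[
\sum_{1\leq i\leq T}\gcd(i,u)\leq\sum_{\ell\mid u}\ell\lfloor T/\ell\rfloor\ll T|u|^{\epsilon/2}.
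\]
A frequency $k\neq0$ determines $v$ and $t$ up to sign, and summing over $h<2Q/|v|$ gives the first bound in \eqref{two}. Fixing $q$ and summing over $0<|t|\leq Y/|v|$ gives the second.

Since $1\leq p'\leq2$, the two bounds together imply
\[
\sum_{Y/2<|k|\leq Y}\frac{|\widehat G(k)|^{p'}}{(1+|k|)^{\alpha p'}}\ll R^{2\epsilon}\,\#\cC\,\Big(\frac QR\Big)^{n(p'-1)}\frac{Y^{n-\alpha p'}}{R^n}.
\]
We sum over powers of two $Y\leq2R$, using $\alpha p'<n$. Fixing $\alpha'\in(\alpha_0,\alpha)$ and applying \eqref{alpha0}, we obtain
\[
\|G-\widehat G(0)\|_{p',-\alpha}^{p'}\ll R^{2\epsilon}\sum_{q\in\cC}c_q(\alpha)^{p'}\ll R^{2\epsilon-(\alpha-\alpha')p'}.
\]
For small $\epsilon$, this gives $\|G-\widehat G(0)\|_{p',-\alpha}\ll R^{-2\delta}$ with some $\delta>0$. Each $R$ allows $O(\log R)$ values of $Q$, and only powers of two $R>X/2$ occur. The triangle inequality completes the proof.
\end{proof}

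\begin{thebibliography}{99}

\bibitem{AHR} D. Allen, M. Hauke-Treuer and F. A. Ram\'irez, \emph{The inhomogeneous Khintchine Theorem in dimension two}, preprint, arXiv:2605.19582, (2026).

\bibitem{AR} D. Allen and F. A. Ram\'irez, \emph{Independence inheritance and Diophantine approximation for systems of linear forms}, Int. Math. Res. Not., (2023).

\bibitem{BD} J. D. Bovey and M. M. Dodson, \emph{The Hausdorff dimension of systems of linear forms}, Acta Arith., \textbf{45}, (1986), 337--358.

\bibitem{CH} T. Cai and K. Hambrook, \emph{On the exact Fourier dimension of sets of well-approximable matrices}, arXiv:2403.19410, (2024).

\bibitem{CFO} M. Carnovale, J. M. Fraser and A. E. de Orellana, \emph{Obtaining the Fourier spectrum via Fourier coefficients}, arXiv:2403.12603, (2024).

\bibitem{Ca} J. W. S. Cassels, \emph{Some metrical theorems in Diophantine approximation. I}, Proc. Cambridge Philos. Soc., \textbf{46}, (1950), 209--218.

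\bibitem{CX} J. Chen and Y. Xiong, \emph{The exact Fourier dimension of the set of well-approximable number: homogeneous case}, as cited in \cite{TZ2}.

\bibitem{EPS} F. Ekstr\"om, T. Persson and J. Schmeling, \emph{On the Fourier dimension and a modification}, J. Fractal Geom., \textbf{2}, (2015), 309--337.

\bibitem{Fr} J. M. Fraser, \emph{The Fourier spectrum and sumset type problems}, Math. Ann., \textbf{390}, (2024), 3891--3930.

\bibitem{Ga} P. X. Gallagher, \emph{Metric simultaneous diophantine approximation. II}, Mathematika, \textbf{12}, (1965), 123--127.

\bibitem{H19} K. Hambrook, \emph{Explicit Salem sets and applications to metrical Diophantine approximation}, Trans. Amer. Math. Soc., \textbf{371}, (2019), 4353--4376.

\bibitem{HY} K. Hambrook and H. Yu, \emph{Non-Salem sets in metric Diophantine approximation}, arXiv:2109.11332, (2021).

\bibitem{He} Y. He, \emph{Hausdorff measure and Fourier dimensions of limsup sets arising in weighted and multiplicative Diophantine approximation}, arXiv:2504.09411, (2025).

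\bibitem{HLW} Y. He, B. Li and B. Wang, \emph{Fourier dimension for exactly approximable matrices}, arXiv:2610.23680, (2026).

\bibitem{K81} R. Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith., \textbf{39}, (1981), 265--267.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2), \textbf{192}, (2020), 251--307.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc., \textbf{42}, (2010), 295--300.

\bibitem{Ry} B. P. Rynne, \emph{The Hausdorff dimension of sets arising from Diophantine approximation with a general error function}, J. Number Theory, \textbf{71}, (1998), 166--171.

\bibitem{TZ1} B. Tan and Q.-L. Zhou, \emph{Non-Salem sets in multiplicative Diophantine approximation}, arXiv:2409.12557, (2024).

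\bibitem{TZ2} B. Tan and Q.-L. Zhou, \emph{Fourier dimension in inhomogeneous Duffin--Schaeffer conjecture}, arXiv:2604.13868, (2026).

\bibitem{Yu} H. Yu, \emph{On the metric theory of inhomogeneous Diophantine approximation: an Erd\H{o}s--Vaaler type result}, J. Number Theory, \textbf{224}, (2021), 243--273.

\end{thebibliography}

\end{document}
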